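\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{The maximum number of unique subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unique subgraph, random graph, second moment method, isoperimetric inequality}
\subjclass[2020]{05C35, 05C60, 05C80}

\begin{abstract}
A subgraph of a graph $H$ is unique if no other subgraph of $H$ is isomorphic to it. The problem of finding the largest number of unique subgraphs of an $n$-vertex graph goes back to Entringer and Erd\H{o}s in 1972. Write this number as $f(n)2^{\binom n2}/n!$. The best known bounds were $f(n)\ge e^{-cn}$ and $f(n)=o(1)$. We show that $f(n)$ has order $1/\log n$. More precisely, $f(n)\log_2 n$ lies between $1/(2\sqrt\pi)-o(1)$ and $1/\sqrt\pi+o(1)$, and the smaller constant is the exact limit for a suitable random graph.
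\end{abstract}

\maketitle

\section{Introduction}

Fix a graph $H$ on $n$ vertices, the \emph{host}, and draw a $G(n,1/2)$ graph. How likely is it that the random graph fits into the host in exactly one way? If the host is too sparse there is no way, and if it is too dense there are many. The question is how well one can do in between.

This is the probabilistic form of a problem of Entringer and Erd\H{o}s~\cite{ee}. Call a subgraph of $H$, not necessarily induced, \emph{unique} if it is isomorphic to no other subgraph of $H$. Put $N:=\binom n2$. There are $(1+o(1))2^N/n!$ graphs on $n$ vertices up to isomorphism, so it is natural to define
\[
f(H):=\frac{\text{number of unique subgraphs of } H}{2^N/n!},
\]
and to let $f(n)$ be the maximum of $f(H)$ over all hosts with $n$ vertices. Our main result gives its order of magnitude.

\begin{thm}\label{main}
As $n\to\infty$,
\[
\frac{1-o(1)}{2\sqrt{\pi}\,\log_2 n}\le f(n)\le \frac{1+o(1)}{\sqrt{\pi}\,\log_2 n}.
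\]
\end{thm}

Both inequalities are new. Entringer and Erd\H{o}s proved that $f(n)\ge e^{-cn^{3/2}}$ for a constant $c$. This was raised to $e^{-cn\log n}$ by Harary and Schwenk~\cite{hs}, and to $e^{-cn}$ by Brouwer~\cite{brouwer} in 1975, where it has remained. Erd\H{o}s~\cite{erdos} offered a prize for deciding whether $f(n)$ is bounded away from zero. Brada\v{c} and Christoph~\cite{bc} answered him by proving that $f(n)\to0$. They indicate, without a full check, that their argument gives $f(n)=O(\log\log\log n/\log\log n)$. More recently, Shu, Wu and Xue~\cite{swx} showed that the corresponding quantity for $k$-uniform hypergraphs with $k\ge3$ does not tend to zero.

The two sides of Theorem~\ref{main} differ by a factor of two, and we do not determine the leading constant. Section~\ref{remarks} says what is missing.

The lower bound comes from deleting about $n\log_2n$ random edges from the complete graph. The exact number matters. Write $(x)_m=x(x-1)\cdots(x-m+1)$.

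\begin{thm}\label{lower}
Let $m_n$ be the largest integer $m\le N/2$ such that $n!\,(\lfloor N/2\rfloor)_m\ge (N)_m$. Then $m_n=(1+o(1))n\log_2n$. If $H$ is obtained from $K_n$ by deleting a uniformly random set of $m_n$ edges, then
\[
\ee f(H)\ge\frac{1-o(1)}{2\sqrt\pi\,\log_2n}.
\]
\end{thm}

Theorem~\ref{lower} is proved in Section~\ref{random}. The main idea is taken from the work of Chatterjee and Diaconis~\cite{cd} on induced copies of one random graph in another. They average over the graph being embedded as well as over the ambient graph. This reduces the second moment to a sum over permutations, which they control through the number of fixed points \cite[Proposition~2.1]{cd}. Their embedded graph is dense and has logarithmic size. Ours is the complement of the host, which is sparse and spanning, and we need the sum to within a factor $1+o(1)$.

The upper bound comes from two estimates, one for hosts with many missing edges and one for hosts with few.

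\begin{thm}\label{upper}
Let $H$ have $n$ vertices and $N-m$ edges. The following hold uniformly in $H$ as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $m\ge1$, then $f(H)\le (1+o(1))\dfrac{n}{2\sqrt\pi\,m}$.
\item[(b)] If $2m\le\log_2 n!$, then $f(H)\le \exp\Bigl(-\dfrac{(\log_2n!-2m)^2}{n^2}\Bigr)+O(n^22^{-n/2})$.
\end{enumerate}
\end{thm}

For $m=m_n$, the deterministic upper bound in (a) matches the lower bound on the mean in Theorem~\ref{lower}. So for the random host of that theorem,
\[
f(H)\log_2n\to\frac1{2\sqrt\pi}\quad\text{in probability},
\]
and this host is asymptotically optimal among all hosts with at least $(1-o(1))n\log_2n$ missing edges.

Theorem~\ref{upper} is proved in Section~\ref{arbitrary}, which ends with the deduction of Theorem~\ref{main}. Some open problems are collected in Section~\ref{remarks}.

\section{Random hosts}\label{random}

To embed a graph in $H$ is to place it on the same vertex set as the complement of $H$ with no edge in common. Such packings of two random graphs were studied by Bollob\'as, Janson and Scott~\cite{bjs}, who found the threshold up to a constant factor. Here we have to work inside the critical window. Two known devices help in carrying out the plan of \cite{cd} at this precision. One is to fix the number of edges before taking the second moment of a spanning subgraph count, as in Janson~\cite{janson} and Riordan~\cite{riordan}. The other is to factor an expectation over the cycles of a permutation acting on pairs of vertices, as in work on graph matching \cite{ck,wxy}.

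Throughout, $\log$ is the natural logarithm and $n$ is large. A graph on $\{1,\dots,n\}$ is identified with its set of edges. For two such graphs $F$ and $G$, let
\[
X(F,G):=|\{\sigma\in S_n:\sigma F\subseteq G\}|,
\]
and let $u(F):=\pp(X(F,G)=1)$, where $F$ is fixed and $G$ is a $G(n,1/2)$ graph.

Suppose that $\sigma\in S_n$ moves exactly $k$ vertices. There are $k(2n-k-1)/2$ pairs containing one of these vertices, and such a pair is fixed only if it is a $2$-cycle of $\sigma$. Hence
\begin{equation}\label{moved}
\sigma\text{ moves at least } k(n-k/2-1) \text{ pairs}.
\end{equation}

The first lemma is the reduction of \cite[Lemma~2.1]{bc}. We include the proof because we need a rate for the error.

\begin{lmm}\label{reduce}
If $F$ is the complement of $H$, then $f(H)=u(F)+O(n^22^{-n/2})$, uniformly in $H$.
\end{lmm}

\begin{proof}
We have $\sigma G\subseteq H$ if and only if $\sigma^{-1}F$ is contained in the complement of $G$. So $u(F)2^N$ is the number of labeled graphs with exactly one embedding in $H$. These are the graphs that have no nontrivial automorphism and are isomorphic to a unique subgraph of $H$. Each of their isomorphism classes has $n!$ members. It remains to bound the number of isomorphism classes with a nontrivial automorphism or with fewer than $n$ vertices.

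Let $g_n$ be the number of classes on $n$ vertices. By \eqref{moved}, a permutation moving $k$ vertices has at most $N-k(n-2)/4$ cycles on pairs. Burnside's lemma gives
\[
g_n\le\frac{2^N}{n!}\Bigl(1+\sum_{k=2}^n n^k2^{-k(n-2)/4}\Bigr)=\frac{2^N}{n!}\bigl(1+O(n^22^{-n/2})\bigr).
\]
If $g_n'$ of these classes have a nontrivial automorphism, then $2^N\le n!(g_n-g_n'/2)$, and so $g_n'=O(n^22^{-n/2})2^N/n!$. The number of classes on fewer than $n$ vertices is at most $ng_{n-1}=O(n^22^{-n})2^N/n!$.
\end{proof}

For the rest of this section, let $m:=m_n$ and $M_0:=\lfloor N/2\rfloor$. Each ratio $(M_0-i)/(N-i)$ with $0\le i\le M_0$ is at most $1/2$, so $m\le\log_2n!$. For $i\le\log_2n!$ the ratio is $1/2-o(1)$. Therefore the maximality of $m$ gives
\begin{equation}\label{mq}
m=(1+o(1))n\log_2n,\qquad q:=\frac mN=(2+o(1))\frac{\log_2n}{n}.
\end{equation}
In particular, $nq^2\to0$ and $Nq^3\to0$.

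Let $F$ be a uniformly random graph with $m$ edges. Independently, list the $N$ pairs in a uniformly random order, and let $G_M$ consist of the first $M$ of them. Put
\[
X_M:=X(F,G_M),\qquad \lambda_M:=\ee X_M=n!\,\frac{(M)_m}{(N)_m}.
\]
The choice of $m$ gives $1\le\lambda_{M_0}\le 2+o(1)$, and for $M\ge m$,
\begin{equation}\label{ratio}
\lambda_{M-1}=(1-m/M)\lambda_M.
\end{equation}
The sum over permutations that governs the second moment is
\[
\phi(M):=\sum_{\sigma\ne\id}\pp(\sigma F\subseteq G_M\mid F\subseteq G_M).
\]
Indeed, the law of $G_M$ is invariant under relabeling, so
\begin{equation}\label{factorial}
\ee[X_M(X_M-1)]=\lambda_M\,\phi(M).
\end{equation}

\begin{prop}\label{phiprop}
Fix $C>0$. Uniformly for $|M-N/2|\le C/q$,
\[
\phi(M)\le(1+o(1))\lambda_M+o(1).
\]
\end{prop}

We prepare for the proof with three lemmas. In them, $M$ is as in the proposition, and error terms may depend on $C$ but not on $M$. Let $F^*$ be a $G(n,q)$ graph, and put
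\[
J_\sigma:=|F\cap\sigma F|,\qquad J_\sigma^*:=|F^*\cap\sigma F^*|.
\]

\begin{lmm}\label{transfer}
Let $\sigma\in S_n$ have $c_\ell$ cycles of length $\ell$ in its action on pairs. For $a,z>0$,
\[
\ee\bigl[a^{|F^*|}z^{J^*_\sigma}\bigr]=\prod_{\ell\ge1}(\tr T^\ell)^{c_\ell},
\qquad
T:=\begin{pmatrix}1-q&\sqrt{q(1-q)a}\\ \sqrt{q(1-q)a}&qaz\end{pmatrix}.
\]
\end{lmm}

\begin{proof}
Let $\xi_e$ be the indicator that $e\in F^*$. Then $J^*_\sigma=\sum_e\xi_e\xi_{\sigma(e)}$, so the expectation factors over the cycles. Put $w_0:=1-q$ and $w_1:=qa$. A cycle of length $\ell$ contributes
\[
\sum_{x\in\{0,1\}^\ell}\prod_{i=1}^\ell w_{x_i}z^{x_ix_{i+1}},\qquad\text{where } x_{\ell+1}:=x_1.
\]
This is $\tr T^\ell$, because $T_{xx'}=\sqrt{w_xw_{x'}}\,z^{xx'}$ for $x,x'\in\{0,1\}$.
\end{proof}

Let $S'$ be the set of permutations other than the identity that have at least $n/2$ fixed points. Let $S''$ be the set of those with fewer than $n/2$ fixed points.

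\begin{lmm}\label{near}
With $p:=M/N$, we have $\sum_{\sigma\in S'}\ee\, p^{m-J_\sigma}=o(1)$.
\end{lmm}

\begin{proof}
Conditioned on having $m$ edges, $F^*$ is distributed as $F$. Since $m=Nq$, Stirling's formula shows that this event has probability at least a constant times $m^{-1/2}$. Hence
\[
\ee\, p^{m-J_\sigma}\le O(\sqrt m)\,\ee\, p^{|F^*|-J_\sigma^*}.
\]
Apply Lemma~\ref{transfer} with $a=p$ and $z=1/p$. Then $\tr T=1$. The eigenvalues of $T$ are real, so for $\ell\ge2$,
\[
\tr T^\ell\le(\tr T^2)^{\ell/2}=\bigl(1-2q(1-q)(1-p)\bigr)^{\ell/2}\le e^{-q(1-q)(1-p)\ell}.
\]
Suppose that $\sigma$ moves $k$ vertices, where $2\le k\le n/2$. Since $p\to1/2$, it follows from \eqref{moved} and \eqref{mq} that
\[
\ee\, p^{|F^*|-J_\sigma^*}\le\exp\Bigl(-(1-o(1))\Bigl(1-\frac k{2n}\Bigr)\frac{k\log n}{\log2}\Bigr),
\]
uniformly in $k$. Now $1/\log2>1.44$. So the right side is at most $n^{-1.4k}$ if $k\le n/100$, and at most $n^{-1.05k}$ if $k\le n/2$. At most $n^k$ permutations move $k$ vertices. The sum in the lemma is therefore at most
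\[
O(\sqrt m)\Bigl(\sum_{k\ge2}n^{-0.4k}+\sum_{k>n/100}n^{-0.05k}\Bigr)=O(\sqrt m\,n^{-0.8})=o(1).\qedhere
\]
\end{proof}

\begin{lmm}\label{far}
If $z=2+O(q)$, then $\sum_{\sigma\in S''}\ee\, z^{J_\sigma}\le(1+o(1))\,n!\,e^{Nq^2}$.
\end{lmm}

\begin{proof}
Put $y:=z-1=1+O(q)$. The product
\[
z^{J_\sigma}=\prod_e\bigl(1+y\,\mathbb{I}_{\{e\in F,\ \sigma(e)\in F\}}\bigr)
\]
expands as a nonnegative combination of indicators of events $\{B\subseteq F\}$. For every set $B$ of pairs, $\pp(B\subseteq F)\le q^{|B|}=\pp(B\subseteq F^*)$. Thus $\ee\, z^{J_\sigma}\le\ee\, z^{J_\sigma^*}$.

Apply Lemma~\ref{transfer} with $a=1$. The characteristic polynomial of $T$ is
\[
(x-1)(x-qy)-q^2y.
\]
It is negative at $x=1$, so its larger root is $1+\delta$ with $\delta>0$. From $\delta(1+\delta-qy)=q^2y$ we get $\delta\le q^2+O(q^3)$. The other root is $qy-\delta$, which is positive because $\det T=q(1-q)y>0$. Consequently
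\[
\tr T^\ell\le(1+\delta)^\ell+(qy)^\ell\le\exp\bigl(\delta\ell+(qy)^\ell\bigr).
\]
Multiplying over all cycles and using $\sum_\ell\ell c_\ell=N$, we obtain
\begin{equation}\label{cyclebound}
\ee\, z^{J_\sigma}\le\exp\bigl(Nq^2+qy\,c_1+(qy)^2c_2+O(Nq^3)\bigr).
\end{equation}

Suppose that $\sigma$, acting on vertices, has $s$ fixed points and $t$ cycles of length two. Then $c_1=\binom s2+t$. A pair fixed by $\sigma^2$ either lies among the $s+2t$ fixed points of $\sigma^2$ or is a $2$-cycle of $\sigma^2$. Hence $c_2\le(s+2t)^2+n\le n(s+2t+1)$. Since $q$, $nq^2$ and $Nq^3$ tend to zero, \eqref{cyclebound} gives
\[
\ee\, z^{J_\sigma}\le e^{Nq^2+h_n(s,t)},\qquad h_n(s,t):=\tfrac12qys^2+\ve_n(s+t+1),
\]
where $\ve_n$ is positive, tends to zero, and does not depend on $\sigma$.

Let $w_n(s,t)$ be the proportion of permutations with these values of $s$ and $t$. The proportions add up to one, so it suffices to prove that
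\begin{equation}\label{dominated}
\sum_{0\le s<n/2}\ \sum_{t\ge0}w_n(s,t)\bigl(e^{h_n(s,t)}-1\bigr)\to0.
\end{equation}
For fixed $s$ and $t$ the summand tends to zero, and we look for a summable majorant. Choosing the fixed points and the $2$-cycles first shows that $w_n(s,t)\le1/(s!\,t!\,2^t)$. The function $x/\log x$ increases for $x\ge3$. So, uniformly for $3\le s\le n/2$,
\[
\tfrac12qys^2=(1+o(1))\frac{s^2\log n}{n\log2}\le\frac{1+o(1)}{2\log2}\,s\log s\le\tfrac34\,s\log s,
\]
where the last step uses $1/(2\log 2)<0.73$. For $s\le2$ the left side is at most $1$. Thus, for large $n$, the summand in \eqref{dominated} is at most $e^{s+t+2}s^{3s/4}/(s!\,t!)$, with $0^0=1$. This is summable over $s,t\ge0$, and \eqref{dominated} follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{phiprop}]
All graphs with $m$ edges are equally likely to lie in $G_M$, so $F$ remains uniform after conditioning on $F\subseteq G_M$. The graph $\sigma F$ has $m-J_\sigma$ edges outside $F$. Therefore
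\[
\phi(M)=\sum_{\sigma\ne\id}\ee\,\rho(J_\sigma),\qquad\rho(j):=\frac{(M-m)_{m-j}}{(N-m)_{m-j}}.
\]
Since $\rho(j)\le p^{m-j}$, Lemma~\ref{near} shows that $S'$ contributes $o(1)$.

To handle $S''$, put $z:=N/(M-2m)$. We have $M=(1+O(1/m))N/2$ and $1/m=o(q)$, so $z=2+O(q)$. For $0\le j<m$,
\[
\frac{\rho(j+1)}{\rho(j)}=\frac{N-2m+j+1}{M-2m+j+1}\le z,
\]
and hence $\rho(j)\le\rho(0)z^j$ for all $j\le m$. Moreover,
\begin{align*}
\frac{n!\,\rho(0)}{\lambda_M}&=\prod_{i=0}^{m-1}\frac{1-m/(M-i)}{1-m/(N-i)}\\
&=\exp\Bigl(-\frac{m^2}M+\frac{m^2}N+O(Nq^3)\Bigr)=e^{-Nq^2+o(1)}.
\end{align*}
This cancels the factor $e^{Nq^2}$ in Lemma~\ref{far}, so $S''$ contributes at most $(1+o(1))\lambda_M$.
\end{proof}

We turn to Theorem~\ref{lower}. Let $\tau$ be the least $M$ with $X_M\ge1$. The next lemma says that the first embedding of $F$ arrives close to time $N/2$, and that it arrives alone.

\begin{lmm}\label{first}
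For each $K>3$ there is a constant $C$ such that
\[
\pp\bigl(|\tau-N/2|\le C/q\textup{ and }X_\tau=1\bigr)\ge1-3/K-o(1).
\]
\end{lmm}

\begin{proof}
Let $M_1$, $M_2$ and $M_3$ be the least values of $M$ for which $\lambda_M$ is at least $1/K$, $K$ and $K^3$, respectively. By \eqref{ratio}, $\lambda_{M-1}\le(1-q)\lambda_M$. Since $1\le\lambda_{M_0}\le3$, all three values lie within $C/q$ of $N/2$, for some $C$ depending only on $K$. In this range $\lambda_M/\lambda_{M-1}\to1$, so $\lambda_{M_1}\to1/K$, $\lambda_{M_2}\to K$ and $\lambda_{M_3}\to K^3$.

Put $r_M:=\ee[X_M(X_M-1)]/\lambda_M^2$. Uniformly for $M_1\le M\le M_3$,
\begin{equation}\label{rbounds}
1-1/\lambda_M\le r_M\le1+o(1).
\end{equation}
The first inequality says that the variance of $X_M$ is nonnegative. The second follows from \eqref{factorial} and Proposition~\ref{phiprop}. Markov's inequality gives $\pp(X_{M_1}\ge1)\le1/K+o(1)$, and the Cauchy--Schwarz inequality gives
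\[
\pp(X_{M_2}\ge1)\ge\frac{\lambda_{M_2}^2}{\ee X_{M_2}^2}\ge\frac K{K+1}-o(1).
\]
Therefore
\begin{equation}\label{window}
\pp(M_1<\tau\le M_2)\ge1-2/K-o(1).
\end{equation}

Let $Y_M:=X_M-X_{M-1}$ be the number of embeddings created by the $M$th edge. Given $F$ and $G_M$, this edge is uniform in $G_M$, so $\ee[Y_M\mid F,G_M]=(m/M)X_M$. Take expectations in the identity
\[
Y_M(Y_M-1)=X_{M-1}(X_{M-1}-1)-X_M(X_M-1)+2Y_M(X_M-1),
\]
and divide by $\lambda_{M-1}^2$. By \eqref{ratio}, for $M_1<M\le M_3$ this yields
\[
\frac{\ee[Y_M(Y_M-1)]}{\lambda_{M-1}^2}=r_{M-1}-\frac{1-2m/M}{(1-m/M)^2}\,r_M=r_{M-1}-r_M+O(q^2).
\]
There are $O(1/q)$ such values of $M$. Summing over them and using \eqref{rbounds}, we get
\[
\sum_{M_1<M\le M_3}\frac{\ee[Y_M(Y_M-1)]}{\lambda_{M-1}^2}=r_{M_1}-r_{M_3}+O(q)\le K^{-3}+o(1).
\]
Every term is nonnegative, and $\lambda_{M-1}<K$ when $M\le M_2$. Hence
\[
\sum_{M_1<M\le M_2}\pp(Y_M\ge2)\le 1/K+o(1).
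\]
As $X_\tau=Y_\tau$, this and \eqref{window} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The estimate for $m_n$ is \eqref{mq}. Fix $K>3$, take $C$ from Lemma~\ref{first}, and let $I$ be the set of integers within $C/q$ of $N/2$. If $X_M=1$, then $\tau=M$ exactly when the $M$th edge belongs to the one copy of $F$ in $G_M$. So
\[
\pp(\tau=M,\ X_\tau=1)=\frac mM\,\pp(X_M=1),
\]
and Lemma~\ref{first} gives
\[
\sum_{M\in I}\pp(X_M=1)\ge(1-3/K-o(1))\frac N{2m}.
\]
Since $1/q=o(\sqrt N)$, Stirling's formula gives $\binom NM2^{-N}=(1+o(1))\sqrt{2/(\pi N)}$ uniformly for $M\in I$. Conditioning a $G(n,1/2)$ graph on its number of edges, we conclude that
\[
\ee\, u(F)=\sum_{M=0}^N\binom NM2^{-N}\,\pp(X_M=1)\ge(1-3/K-o(1))\frac1m\sqrt{\frac N{2\pi}}.
\]
Here $K$ is arbitrary, and $m^{-1}\sqrt{N/(2\pi)}=(1+o(1))/(2\sqrt\pi\log_2n)$. The theorem now follows from Lemma~\ref{reduce}.
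\end{proof}

\begin{remark}
The proof shows where the logarithm comes from. If $\lambda_M\to1/2$, then $\pp(X_M=1)\ge\ee X_M-\ee[X_M(X_M-1)]\ge1/4-o(1)$. So unique embeddings are common among graphs with the right number of edges. But this lasts for only about $n/\log n$ values of $M$, while the number of edges of $G(n,1/2)$ is spread over about $n$ values.
\end{remark}

\section{Arbitrary hosts}\label{arbitrary}

Brada\v{c} and Christoph~\cite{bc} also divide hosts according to the number of missing edges. When many are missing, they use the anticoncentration of the number of edges of $G(n,1/2)$. Part (a) of Theorem~\ref{upper} is a sharp form of that step. When $O(n)$ edges are missing, they obtain a second embedding from the first by exchanging two vertices. We have to allow order $n\log n$ missing edges, and we take a different route. We show that the graphs with exactly one embedding have, on average, an atypical number of edges.

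The tools are two standard facts about families of sets, whose short proofs we recall. A family is an \emph{up-set} if it is closed under adding elements, and a \emph{down-set} if it is closed under removing them. The first fact is that majority has the largest total influence among monotone Boolean functions; see \cite[Chapter~2]{odonnell}.

\begin{lmm}\label{influence}
Let $\mathcal U$ be an up-set of subsets of an $N$-element set. The number of pairs $(G,e)$ with $e\in G\in\mathcal U$ and $G\setminus\{e\}\notin\mathcal U$ is at most $(1+o(1))2^N\sqrt{N/(2\pi)}$, uniformly in $\mathcal U$.
\end{lmm}

\begin{proof}
There are $\sum_{G\in\mathcal U}|G|$ pairs with $e\in G\in\mathcal U$. Those with $G\setminus\{e\}\in\mathcal U$ correspond bijectively to pairs $(G',e)$ with $G'\in\mathcal U$ and $e\notin G'$. So the number in question is
\[
\sum_{G\in\mathcal U}(2|G|-N)\le2^N\,\ee\max\{2B-N,0\},
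\]
where $B$ is binomial with parameters $N$ and $1/2$. The variable $(2B-N)/\sqrt N$ has second moment one and is asymptotically standard normal. Hence the last expectation is $(1+o(1))\sqrt{N/(2\pi)}$.
\end{proof}

The second fact is the edge isoperimetric inequality for the cube \cite{harper,hart}, in the special case of a down-set.

\begin{lmm}\label{downset}
If $S$ is a uniformly random member of a nonempty down-set $\md$ of subsets of a finite set, then $\ee|S|\le\frac12\log_2|\md|$.
\end{lmm}

\begin{proof}
Let $\xi_e$ be the indicator that $e\in S$. Given all the other indicators, $\xi_e$ is either forced to be zero or is a fair coin. Its conditional entropy given the others, in bits, is therefore $2\pp(e\in S)$. By the chain rule, and because conditioning does not increase entropy, the sum of these conditional entropies is at most the entropy of $S$, which is $\log_2|\md|$.
\end{proof}

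\begin{proof}[Proof of Theorem~\ref{upper}]
Let $F$ be the complement of $H$, so that $|F|=m$. Put $u:=u(F)$ and $\ma:=\{G:X(F,G)=1\}$. Then $|\ma|=u2^N$.

For (a), apply Lemma~\ref{influence} to $\mathcal U:=\{G:X(F,G)\ge1\}$. If $G\in\ma$, then deleting any of the $m$ edges of its one copy of $F$ takes $G$ out of $\mathcal U$. Thus
\[
mu\le(1+o(1))\sqrt{\frac N{2\pi}}=(1+o(1))\frac n{2\sqrt\pi}.
\]
The error in Lemma~\ref{reduce} is $o(n/m)$ because $m\le N$, and (a) follows.

For (b), by Lemma~\ref{reduce} we may assume that $u>0$. The sets $\ma_\sigma:=\{G\in\ma:\sigma F\subseteq G\}$, for $\sigma\in S_n$, partition $\ma$. The map $G\mapsto\sigma G$ is a bijection from $\ma_{\id}$ to $\ma_\sigma$ that preserves the number of edges. So $|\ma_{\id}|=u2^N/n!$, and the average number of edges is the same in $\ma_{\id}$ as in $\ma$.

Deleting an edge outside $F$ from a graph in $\ma_{\id}$ preserves the identity embedding and creates no other. Therefore $\md:=\{G\setminus F:G\in\ma_{\id}\}$ is a down-set, and it has at most $2^N/n!$ members. Let $G$ now be a $G(n,1/2)$ graph. Lemma~\ref{downset} gives
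\[
\ee\bigl[\,|G|\bigm|G\in\ma\,\bigr]\le m+\tfrac12(N-\log_2n!)=\frac N2-d,
\]
where $d:=\frac12\log_2n!-m\ge0$. For $\theta\ge0$, Jensen's inequality yields
\[
e^{\theta d}\le\ee\bigl[e^{\theta(N/2-|G|)}\bigm|G\in\ma\bigr]\le\frac{\cosh(\theta/2)^N}{u}\le\frac{e^{\theta^2N/8}}{u}.
\]
Taking $\theta=4d/N$, we get $u\le e^{-2d^2/N}\le e^{-(2d)^2/n^2}$. Together with Lemma~\ref{reduce}, this is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Some host does at least as well as the average in Theorem~\ref{lower}, which gives the lower bound. For the upper bound, let $H$ have $N-m$ edges. If
\[
m\le\tfrac12\log_2n!-n\sqrt{\log\log n},
\]
then Theorem~\ref{upper}(b) gives $f(H)=O((\log n)^{-4})$. Otherwise $m\ge(\frac12-o(1))n\log_2n$, and Theorem~\ref{upper}(a) gives $f(H)\le(1+o(1))/(\sqrt\pi\log_2n)$.
\end{proof}

\section{Remarks and problems}\label{remarks}

We conjecture that $f(n)\log_2n\to1/(2\sqrt\pi)$. By Theorem~\ref{upper}, a sequence of hosts with a larger limit must miss between $(\frac12-o(1))n\log_2n$ and $(1-\ve)n\log_2n$ edges, for some $\ve>0$. Lemma~\ref{downset} is an equality when $\md$ consists of all subsets of a set. So to exclude this range by our method, one would have to use more about $\md$ than that it is a down-set.

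Our host is random, and the average over its missing edges is essential to the proof of Proposition~\ref{phiprop}. Is there an explicit sequence of hosts with $f(H)\ge c/\log n$, or even with $f(H)\ge n^{-C}$?

Only two moments of $X_M$ were needed. We expect that $X_M$ is asymptotically Poisson whenever $\lambda_M$ has a positive finite limit, which would give a Gumbel-type limit law for $\tau$ on the scale $n/\log n$. A proof by moments would call for a version of Proposition~\ref{phiprop} with several permutations at once.

\end{document}
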